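\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathfrak F}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\T}{\mathsf T}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\epsilon}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vc}{vec}

\begin{document}

\title[The fermionic Howe transform]
{The fermionic Howe transform and optimal tomography in polynomial time}
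\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bacon, Chuang and Harrow found quantum circuits of polynomial size
for Schur duality. For fermionic Gaussian states the place of Schur
duality is taken by the Howe duality between $\Spin(2n)$ and $O(t)$.
In this paper we construct circuits of polynomial size for this
duality. We deduce that every mixed fermionic Gaussian state on $n$
modes can be learned in polynomial time, to accuracy $\eps$ and with
failure probability $\delta$, from the optimal number
$O((n^2+\log\delta^{-1})/\eps^2)$ of copies. The main tool is a
quantum version of Jacobi's eigenvalue method. It applies to any
representation of any compact connected semisimple Lie group, and
its cost is polylogarithmic in the highest weights.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Bacon, Chuang and Harrow \cite{BCH} showed that the Schur duality
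decomposition of $(\C^d)^{\otimes t}$ is computed by a quantum
circuit of polynomial size. This Schur transform turns many
operations defined by representation theory into algorithms. For
example, it implements the random purification channel of
\cite{TWZ}, which led to an efficient and sample-optimal algorithm
for the tomography of arbitrary states \cite{PSTW}.

Fermionic Gaussian states are the Gibbs states of quadratic
Hamiltonians and their limits. For $t$ copies of such a state on $n$
modes, the relevant decomposition is the $(\Spin(2n),O(t))$ duality
of Howe \cite{H1,H2}. Chen et al.\ \cite{C+} (also \cite{WW}) used
it to prove that $\Theta((n^2+\log\delta^{-1})/\eps^2)$ copies are
necessary and sufficient to learn a Gaussian state to purified
distance $\eps$ with failure probability $\delta$. Their protocol
applies a Gaussian random purification channel and then a coherent
state measurement. They left open whether the optimal rate can be
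attained efficiently, and they observed that the channel is
efficient once the decomposition is. Rubin \cite{R3} also asks for
circuits for this decomposition (with $n=t$) and for the coherent
state measurement on its summands.

For pure states the optimal measurement has recently been made
efficient \cite{PGM}. For mixed states the efficient algorithms
known to us measure one copy at a time. The algorithm of \cite{BMEL}
uses $\widetilde O(n^4/\eps^2)$ copies for trace distance $\eps$,
and the best possible rate for single-copy measurements is
$\Theta(n^3/\eps^2)$ \cite{R1,R2}.

\subsection{}
Our aim here is to solve these problems. We show that the Howe
decomposition is computed, in the Gelfand-Tsetlin bases of both
groups, by a circuit of size $\poly(n,t,\log\eps^{-1})$
(Theorem~\ref{th:howe}). It follows that the Gaussian random
purification channel is efficient (Theorem~\ref{th:purify}), and
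that all mixed fermionic Gaussian states can be learned in
polynomial time from the optimal number of copies
(Theorem~\ref{th:tomo}).

The Schur transform of \cite{BCH} adds one tensor factor at a time,
and each step has at most $d$ outcomes. Here a tensor factor is a
spinor module, and one step can have $2^n$ outcomes. We therefore
avoid Clebsch-Gordan coefficients and use only the group action. Let
$K$ be a compact connected semisimple Lie group with $N$ positive
roots. We choose a root at random, move the state to the top of its
string for the corresponding $SU(2)$, and repeat. The Casimir
identity shows that each round contracts a natural potential by the
factor $1-1/N$. After $O(N\log^2(NL/\eps))$ uses of the group
action, where $L$ bounds the weights, the state is within $\eps$ of
the space of highest weight vectors, and its position in the
irreducible module has passed to the ancillas
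(Theorem~\ref{th:jacobi}). Running the same circuit backwards in a
second representation deposits that position there. By Howe duality,
all that remains in the Fock space is an explicit monomial, which
can be erased.

This iteration is modeled on Jacobi's method for symmetric matrices,
in the Lie-theoretic form due to Wildberger \cite{Wi}. The result
plays the role that generalized phase estimation \cite{Ha} plays for
finite groups. Circuits for irreducible representations of the
orthogonal groups with polynomial weights were given by Jordan
\cite{Jo}, and we use his method. Circuits for the symmetric powers
of $SU(n)$ with exponentially large weights were given in
\cite{IJJS}, and the fermionic pair $(U(d),SU(2))$ was treated in
\cite{BF}. The work closest to ours in method is \cite{F2} (also
cf.\ \cite{F1}). It constructs the transform for the bosonic dual
pair of two unitary groups, using the Fourier transform over $SU(2)$
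and a reduction to highest weight vectors. Our
Theorem~\ref{th:jacobi} holds for every root system and every
representation, and it needs no nonabelian Fourier transform.

We have not optimized constants or the degrees of the polynomials.
The paper \cite{C+} also treats bosonic Gaussian states, whose
symmetry group is not compact. We do not address the efficiency
question in that case.

\subsection{}
The plan of the paper is the following. Section~\ref{sec:jacobi}
gives the highest weight algorithm for compact groups. We apply it
to Howe duality in Section~\ref{sec:howe}, and we implement the
coherent state measurement in Section~\ref{sec:coh}. The results on
purification and tomography are proved in Section~\ref{sec:tomo}.

\subsection{Notations}
We write $V_\lambda$ for the irreducible unitary module of highest
weight $\lambda$, $d_\lambda$ for its dimension, and $v_\lambda$ for
a unit highest weight vector. The half sum of the positive roots is
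$\rho$, and density matrices are denoted by $\sigma$. Invariant
measures have total mass $1$, and all error parameters lie in
$(0,\frac12)$.

Circuits consist of one- and two-qubit gates and are produced by a
classical algorithm in time polynomial in their size. A circuit
implements an isometry with error $\eps$ if the two differ by at
most $\eps$ in operator norm, with ancillas starting and ending in
the state $\vac$. An operation is \emph{efficient} if it has
circuits of size polynomial in $\log\eps^{-1}$ and in the indicated
parameters. We freely use reversible classical computation, the
Fourier transform over $\Z/2^b$, the deferral of measurements, and
the following two facts.
\begin{itemize}
\item[(A)] A state $\sum_x\sqrt{p(x)}\,|x\rangle$ can be prepared
efficiently if the total probability of each prefix of $x$ is
computable in polynomial time \cite{GR}.
\item[(B)] Let $Y$ be a Hermitian matrix on $b$ qubits with at most
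$d$ nonzero entries in each row, whose positions and values are
computable in polynomial time. Then $e^{\ii Y}$ is efficient in $b$,
$d$ and $\|Y\|$ \cite{BCK}.
\end{itemize}

\section{The highest weight algorithm for compact Lie groups}
\label{sec:jacobi}

\subsection{Root subgroups and black-box circuits}
Let $K$ be a compact connected semisimple Lie group with $N$
positive roots. We normalize the invariant form so that
$1\le(\alpha,\alpha)\le3$ for all roots. For each positive root
$\alpha$ fix an $\mathfrak{sl}_2$-triple
$e_\alpha,f_\alpha=e_\alpha^*,h_\alpha$, and put
$$
J^\alpha_1=\tfrac12(e_\alpha+f_\alpha),\qquad
J^\alpha_2=\tfrac1{2\ii}(e_\alpha-f_\alpha),\qquad
J^\alpha_3=\tfrac12h_\alpha .
$$
Let $L\ge2$. A finite-dimensional unitary $K$-module $\cH$ is
\emph{bounded by $L$} if $\|h_\alpha\|\le L$ on $\cH$ for all
$\alpha$. A \emph{query} is the unitary operator
$$
v\otimes|\alpha,a,\theta\rangle\longmapsto
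\exp(4\pi\ii\theta J^\alpha_a)v\otimes|\alpha,a,\theta\rangle,
$$
where $\theta$ is a binary fraction taken modulo $1$. A
\emph{black-box circuit} acts on $\cH\otimes\cA$, with $\cA$ a
register of ancillas, by queries and by gates on $\cA$. It makes
sense for every $\cH$ and commutes with $K$-homomorphisms. Its
inverse is again a black-box circuit.

The operator $2J^\alpha_a$ has integer spectrum. Hence one query
between two Fourier transforms adds its eigenvalue to a register
holding an integer modulo $2^b$. In particular, $J_a^\alpha$ can be
measured exactly with one query. We always take $b=O(\log L)$ large
enough that no overflow occurs.

\subsection{The algorithm in rank one}
In this subsection $K=SU(2)$ and we omit $\alpha$. On the module of
spin $j$ we have $J_1^2+J_2^2+J_3^2=j(j+1)$. For a unit vector
$u\in\mathbb R^3$, let $|u\rangle$ be a unit eigenvector of
$u\cdot J$ with eigenvalue $j$. Recall (cf.\ \cite{Li}) that
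\begin{equation}\label{eq:sphere}
(2j+1)\int|u\rangle\langle u|\,du=1,\qquad
(2j+1)\int u_a\,|u\rangle\langle u|\,du=\frac{J_a}{j+1}.
\end{equation}
The next proof uses an approximate joint measurement in the manner
of \cite{AK}, with the sine-shaped pointer state familiar from phase
estimation \cite{BDM}.

\begin{lem}\label{lem:once}
There are an absolute constant $c>0$ and a procedure, using $O(1)$
queries, $\poly(\log L)$ gates and intermediate measurements, with
the following property. The procedure ends by measuring $J_3$, and
for every state of spin $j\le L/2$ the outcome is $j$ with
probability at least $c$.
\end{lem}

\begin{proof}
We may assume that $j\ge\frac12$ and that the state is pure.

We first estimate $j$. Choose $a\in\{1,2,3\}$ uniformly, measure
$J_a$, call the outcome $m$, and put $s=\max(1,2|m|)$. Since
$m^2\le j^2$ and $\E m^2\ge j^2/3$, we have $|m|\ge j/2$ with
probability at least $\frac19$. We condition on such an outcome, so
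that
\begin{equation}\label{eq:scale}
j\le s\le 2j .
\end{equation}

Next we estimate the direction of the spin. Let
$w=\lceil\sqrt s\,\rceil$, and define a unit vector
$\phi\in\ell^2(\Z)$ by $\phi(\xi)=w^{-1/2}\cos(\pi\xi/2w)$ for
$|\xi|<w$ and $\phi(\xi)=0$ otherwise. It can be prepared by (A).
The shift $\mathsf S$ satisfies
$\langle\phi,\mathsf S\phi\rangle=\cos(\pi/2w)$, and therefore
\begin{equation}\label{eq:shift}
\|(\mathsf S^{\pm2}-1)\phi\|\le2\|(\mathsf S-1)\phi\|\le\pi/w .
\end{equation}
Prepare three pointers in the state $\phi$. For $a=1,2,3$ in turn,
apply the operator $U_a=\mathsf S_a^{2J_a}$ which adds $2J_a$ to the
$a$th pointer. Let $\Psi$ be the final state, and let $X_a$ be half
the position operator of the $a$th pointer.

Since $(J_a-X_a)U_a=-U_aX_a$, the operator $J_a-X_a$ sends the state
obtained just after $U_a$ to a vector of norm at most $w/2$. For
$a'>a$ write $J_a=G+G^*$, where $G$ raises the eigenvalue of
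$J_{a'}$ by $1$ and $\|G\|\le j$. Then
$$
U_{a'}^*(J_a-X_a)U_{a'}
=J_a-X_a+G(\mathsf S_{a'}^{-2}-1)+G^*(\mathsf S_{a'}^{2}-1).
$$
The pointer $a'$ is still in the state $\phi$ when $U_{a'}$ is
applied. By \eqref{eq:shift}, applying $U_{a'}$ increases the above
norm by at most $2\pi j/w$. As $\sqrt j\le w\le2\sqrt{2j}$, we get
\begin{equation}\label{eq:joint}
\sum_{a=1}^3\|(J_a-X_a)\Psi\|^2
\le3\Big(\frac w2+\frac{4\pi j}{w}\Big)^2\le600j .
\end{equation}
Now measure $(X_1,X_2,X_3)$ and write the outcome as $x=|x|u$ with
$u$ a unit vector. On the eigenspace $u\cdot J=m$, the operator
$\sum_a(J_a-x_a)^2$ equals $j(j+1)-2|x|m+|x|^2$. This is at least
$j^2-m^2$ if $m\ge0$, and at least $j^2$ if $m<0$. In both cases it
is at least $j(j-m)/2$. If $\sigma$ is the state of the spin after
the measurement, then \eqref{eq:joint} gives
\begin{equation}\label{eq:near}
\E\,\tr\sigma(j-u\cdot J)\le1200 .
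\end{equation}

Finally, put $\beta=\min(1,2500/s)$. Choose a unit vector $u'$
uniformly in the cap $\Sigma=\{u':(1-u\cdot u')/2\le\beta\}$, which
has measure $\beta$. Rotate $u'$ to the third axis and measure
$J_3$. By \eqref{eq:sphere}, the function
$Q(u')=(2j+1)\langle u'|\sigma|u'\rangle$ is a probability density.
By \eqref{eq:sphere}, \eqref{eq:near} and \eqref{eq:scale},
$$
\E\int\frac{1-u\cdot u'}2\,Q(u')\,du'
\le\frac{1201}{2(j+1)}\le\frac{1201}{s}.
$$
Markov's inequality gives $\E\int_\Sigma Q\ge\frac12$. So the
outcome is $j$ with probability
$$
\frac1{\beta(2j+1)}\,\E\int_\Sigma Q
\ge\frac{s}{5000(2j+1)}\ge\frac1{15000}.
$$
Carrying out the arithmetic and the random choices with $O(\log L)$
bits changes all these probabilities by an arbitrarily small
constant.
\end{proof}

We return to a general $K$. Let $P_\alpha$ be the orthogonal
projection onto $\ker e_\alpha$.

\begin{lem}\label{lem:top}
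There is a black-box circuit with $O(\log\delta^{-1})$ queries, all
to the root $\alpha$, and $\poly(\log(L/\delta))$ other gates, such
that the resulting isometry $R_\alpha:\cH\to\cH\otimes\cA$ satisfies
$\|(1-P_\alpha)R_\alpha\|\le\delta$ for every $\cH$ bounded by $L$.
\end{lem}

\begin{proof}
The circuit will respect any decomposition of $\cH$ under the root
$SU(2)$, so we may assume that $\cH$ is irreducible of spin $j$ for
this group. Run the procedure of Lemma~\ref{lem:once} $r$ times in
succession, and let $m^*$ be the largest final outcome. Then run it
at most $r$ more times, stopping as soon as the final outcome is at
least $m^*$. With probability at least $1-2(1-c)^r$, we have $m^*=j$
and the second stage stops with outcome $j$. The state then lies in
$\ker e_\alpha$. Take $r$ with $2(1-c)^r\le\delta^2$ and defer all
measurements, setting the angles of the queries to zero after the
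stop.
\end{proof}

\subsection{The algorithm in arbitrary rank}
Let $V_\lambda$ be bounded by $L$. Let $\Phi$ be the operator on
$V_\lambda$ which acts on the weight space $\mu$ by the scalar
$$
\Phi(\mu)=\|\lambda+\rho\|^2-\|\mu+\rho\|^2 .
$$
The Casimir operator equals $(\lambda,\lambda+2\rho)$ on
$V_\lambda$. On the weight space $\mu$ it is also equal to
$(\mu,\mu+2\rho)+\sum_{\alpha>0}(\alpha,\alpha)f_\alpha e_\alpha$.
Hence
\begin{equation}\label{eq:casimir}
\Phi=\sum_{\alpha>0}(\alpha,\alpha)f_\alpha e_\alpha .
\end{equation}
If $P$ is the projection onto $\C v_\lambda$, then
\begin{equation}\label{eq:gap}
1-P\le\Phi\le3NL^2 .
\end{equation}
The upper bound follows from \eqref{eq:casimir}. For the lower
bound, a weight $\mu\ne\lambda$ satisfies $\|\mu\|\le\|\lambda\|$
and $2(\lambda-\mu,\rho)\ge1$, because $\lambda-\mu$ is a nonempty
sum of simple roots.

\begin{lem}\label{lem:drop}
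The contraction $\widetilde R_\alpha=P_\alpha R_\alpha$ satisfies
$$
\widetilde R_\alpha^*\,\Phi\,\widetilde R_\alpha
\le\Phi-(\alpha,\alpha)f_\alpha e_\alpha .
$$
\end{lem}

\begin{proof}
Write $V_\lambda$ as an orthogonal sum of $\alpha$-strings, that is,
of irreducible modules for the root $SU(2)$ which are spanned by
weight vectors. Both sides preserve each string. Consider a string
of spin $j$ with top weight $\nu$. On it the left side is at most
the scalar $\Phi(\nu)$, since $\Phi(\nu)\ge0$. Let
$\mu=\nu-k\alpha$ be a weight of the string, so that
$\mu(h_\alpha)=2j-2k$. As $\rho(h_\alpha)\ge1$, we have
$$
\Phi(\mu)-\Phi(\nu)
=(\alpha,\alpha)\,k\big(k+(\mu+\rho)(h_\alpha)\big)
\ge(\alpha,\alpha)\,k(2j-k+1).
$$
The lemma follows, because $k(2j-k+1)$ is the eigenvalue of
$f_\alpha e_\alpha$ on the vector of weight $\mu$ in the string.
\end{proof}

\begin{thm}\label{th:jacobi}
There are a black-box circuit $C$, with $O(N\log^2(NL/\eps))$
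queries and $N\poly(\log(NL/\eps))$ other gates, and isometries
$E_\lambda:V_\lambda\to\cA$, with the following property. For every
$K$-module $\cH=\bigoplus_\lambda V_\lambda\otimes M_\lambda$
bounded by $L$, the map $C(\,\cdot\otimes\vac)$ is within $\eps$ in
operator norm of
$$
v\otimes u\longmapsto(v_\lambda\otimes u)\otimes E_\lambda v,
\qquad v\in V_\lambda,\ u\in M_\lambda .
$$
The isometries $E_\lambda$ do not depend on $\cH$.
\end{thm}

\begin{proof}
One round takes fresh ancillas, prepares the uniform superposition
of the positive roots, and applies $R_\alpha$ controlled on the
root. Thus it is the isometry
$R=N^{-1/2}\sum_\alpha R_\alpha\otimes|\alpha\rangle$. It uses only
$O(\log\delta^{-1})$ queries, since the root is an argument of the
query. Let $C$ consist of $r$ rounds.

Since $C$ is a black-box circuit, it suffices to treat
$\cH=V_\lambda$. Let
$\widetilde R=N^{-1/2}\sum_\alpha\widetilde R_\alpha
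\otimes|\alpha\rangle$.
Then $\|R-\widetilde R\|\le\delta$ by Lemma~\ref{lem:top}. By
Lemma~\ref{lem:drop} and \eqref{eq:casimir},
$$
\widetilde R^*\,\Phi\,\widetilde R\le(1-1/N)\,\Phi .
$$
We iterate this inequality $r$ times and use \eqref{eq:gap}. This
gives
$$
\|(1-P)\,C(\,\cdot\otimes\vac)\|
\le\sqrt{3N}\,L\,e^{-r/2N}+r\delta .
$$
The right side is at most $\eps/2$ for a suitable
$r=O(N\log(NL/\eps))$ and $\delta=\eps/4r$. Write
$PC(v\otimes\vac)=v_\lambda\otimes E'v$. The singular values of $E'$
lie in $[1-\eps/2,1]$. Hence the isometry $E_\lambda$ in the polar
decomposition of $E'$ is within $\eps/2$ of $E'$.
\end{proof}

\subsection{The transfer of an irreducible summand}

\begin{thm}\label{th:transfer}
Let $\cH=\bigoplus V_\lambda\otimes M_\lambda$ and
$\cH'=\bigoplus V_\lambda\otimes M'_\lambda$ be bounded by $L$. The
following isometries, extended linearly over all $\lambda$, are
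implemented with error $\eps$ at the cost stated in
Theorem~\ref{th:jacobi}:
\begin{itemize}
\item[(i)]
$v\otimes u\mapsto(v\otimes u)\otimes|\lambda\rangle$;
\item[(ii)]
$(v\otimes u)\otimes(v_\lambda\otimes u')\mapsto
(v_\lambda\otimes u)\otimes(v\otimes u')$.
\end{itemize}
Here $v\in V_\lambda$, $u\in M_\lambda$ and $u'\in M'_\lambda$.
\end{thm}

\begin{proof}
Take $C$ with error $\eps/2$. For (i), apply $C$, write the
eigenvalues of the simple coroots into a new register, and apply
$C^{-1}$. For (ii), let $C'$ be the same circuit, on the same
ancillas, with its queries made to $\cH'$. Up to an error $\eps/2$
each, $C$ sends the left side and $C'$ sends the right side to
$(v_\lambda\otimes u)\otimes(v_\lambda\otimes u')
\otimes E_\lambda v$.
So $C'^{-1}C$ is the required circuit.
\end{proof}

\begin{rem}
The weights may be exponentially large in these two theorems. By
(i), one can measure the highest weight, or apply any phase
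$e^{\ii f(\lambda)}$ with $f$ computable in polynomial time, at a
cost polylogarithmic in $L$.
\end{rem}

\section{The Howe transform for $\Spin(2n)$ and $O(t)$}
\label{sec:howe}

\subsection{The Fock space}
Let $I_{rs}=E_{rs}-E_{sr}\in\so(m)$ be the standard generators and
put $H_k=-\ii I_{2k-1,2k}$. A weight is recorded by its values on
the $H_k$, and we use the standard positive roots and the standard
form $(\lambda,\mu)=\sum_k\lambda_k\mu_k$.

Let $\F_n=(\C^2)^{\otimes n}$ be the Fock space of $n$ modes, with
creation operators $a_i^*$ and basis
$|x\rangle=(a_1^*)^{x_1}\cdots(a_n^*)^{x_n}\vac$. In this section
$n\ge2$ and $t\ge3$. Ordering the modes copy by copy, we identify
$\F_n^{\otimes t}$ with $\F_{nt}=\Lambda(\C^n\otimes\C^t)$. Put
$\gamma_{2i-1,k}=a_{ik}^*+a_{ik}$ and
$\gamma_{2i,k}=\ii(a_{ik}^*-a_{ik})$, where $k$ labels the copy. The
formulas
\begin{equation}\label{eq:action}
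I_{rs}\mapsto\frac12\sum_{k=1}^t\gamma_{rk}\gamma_{sk},\qquad
I_{kl}\mapsto\frac12\sum_{r=1}^{2n}\gamma_{rk}\gamma_{rl}
\end{equation}
define commuting actions of $\so(2n)$ and $\so(t)$. The first
integrates to the diagonal action of $\Spin(2n)$ on
$\F_n^{\otimes t}$. The second comes from the natural action of
$O(t)$ on the exterior algebra.

Let $\mathbf e_1,\dots,\mathbf e_t$ be the standard basis of $\C^t$.
For $k\le t/2$ put
$\zeta_k=(\mathbf e_{2k-1}+\ii\mathbf e_{2k})/\sqrt2$ and
$\zeta_{t+1-k}=\overline\zeta_k$. If $t$ is odd, put
$\zeta_{(t+1)/2}=\mathbf e_t$. Let $a_i^*(\zeta)$ be the linear
function of $\zeta\in\C^t$ with $a_i^*(\mathbf e_k)=a_{ik}^*$.

\begin{prop}\label{prop:howe}\cite{H1,H2}
Under $\Spin(2n)\times O(t)$ the Fock space decomposes as
$$
\F_n^{\otimes t}\cong\bigoplus_\lambda V_\lambda\otimes W_\lambda .
$$
The sum is over the dominant weights of $\so(2n)$ with
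$\lambda_i\in\frac t2+\Z$ and $\lambda_1\le\frac t2$. Put
$c_i=\frac t2-\lambda_i$. Then $W_\lambda$ is the irreducible
$O(t)$-module whose Young diagram has columns of lengths
$c_n,\dots,c_1$, and
\begin{equation}\label{eq:hw}
\prod_{i=1}^n\prod_{k=1}^{c_i}a_i^*(\zeta_k)\,\vac
\end{equation}
is a joint highest weight vector of $V_\lambda\otimes W_\lambda$.
\end{prop}

The module $W_\lambda$ stays irreducible under $SO(t)$ unless
$c_n=t/2$. In that case it is the sum of two inequivalent
irreducible modules, which are exchanged by the reflection in
$\mathbf e_t$. The second joint highest weight vector is then
obtained from \eqref{eq:hw} by replacing $\zeta_{t/2}$ with
$\zeta_{t/2+1}$. Thus $\F_n^{\otimes t}$ is multiplicity free under
$$
K=\Spin(2n)\times\Spin(t).
$$

Let $B$ be the unitary operator on $\F_{nt}$ induced by
$\mathbf e_{2k-1}\mapsto\zeta_k$ and
$\mathbf e_{2k}\mapsto\overline\zeta_k$, with $\mathbf e_t$ fixed
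for odd $t$. Up to a phase it is a product of $O(nt)$ operators
$\exp(\theta\gamma\gamma')$. Each of these is the exponential of a
single Pauli string, so $B$ is efficient. By the above, the
irreducible $K$-summand of highest weight $(\lambda,\mu)$ has a unit
highest weight vector
\begin{equation}\label{eq:xi}
\xi_{\lambda,\mu}=B\,|x(\lambda,\mu)\rangle,
\end{equation}
where the bit string $x(\lambda,\mu)$ is computable in polynomial
time.

\subsection{The Gelfand-Tsetlin modules}
A \emph{pattern} for $\so(m)$ is an array $p=(p^m,\dots,p^2)$ in
which $p^k$ is a dominant weight of $\so(k)$, the entries lie all in
$\Z$ or all in $\frac12+\Z$, and
\begin{align*}
&p^{2k+1}_1\ge p^{2k}_1\ge p^{2k+1}_2\ge\dots\ge p^{2k+1}_k
 \ge|p^{2k}_k|,\\
&p^{2k}_1\ge p^{2k-1}_1\ge p^{2k}_2\ge\dots\ge p^{2k-1}_{k-1}
 \ge|p^{2k}_k| .
\end{align*}
We need the following facts from \cite{GT} (also see \cite{Jo}). The
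patterns with top row $p^m=\lambda$ index an orthonormal basis of
$V_\lambda$ adapted to the chain $\so(2)\subset\dots\subset\so(m)$.
The matrix of $I_{k,k+1}$ in this basis connects only patterns which
are equal or differ by $\pm1$ in one entry of row $k$. Each matrix
entry is a power of $\ii$ times the square root of a rational
number, given by an explicit product of $O(m)$ factors.

The vector $v_\lambda$ is a highest weight vector for every
$\so(k)$ in the chain. We may therefore take it to be the basis
vector of the pattern $p_\lambda$ with rows
$(\lambda_1,\dots,\lambda_{\lfloor k/2\rfloor})$. We store patterns
as bit strings, and we let $\cG_m$ be the span of all $|p\rangle$
with $p^m_1\le L/2$. It is a multiplicity free $\Spin(m)$-module
bounded by $L$.

\begin{lem}\label{lem:query}
The operators $\exp(\theta I_{rs})$ with $|\theta|\le4\pi$,
controlled on $r,s,\theta$, and the queries are efficient
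\begin{itemize}
\item[(i)] in $n$ and $t$, for both actions on $\F_n^{\otimes t}$;
\item[(ii)] in $m$ and $L$, on $\cG_m$.
\end{itemize}
\end{lem}

\begin{proof}
We may treat each pair $r,s$ and each bit of $\theta$ separately. In
case (i), each sum in \eqref{eq:action} consists of commuting
multiples of Pauli strings. In case (ii), we follow \cite{Jo}. The
operator $\exp(\theta I_{k,k+1})$ is efficient by (B), and $I_{rs}$
is conjugate to some $\pm I_{k,k+1}$ by a product of at most $m$
elements $\exp(\frac\pi2I_{l,l+1})$.

For the standard choice of root vectors, each $J_a^\alpha$ has the
form $\pm\ii I_{rs}$ or $\frac\ii2(\pm I_{rs}\pm I_{r's'})$ with
four distinct indices. The two terms commute, so the queries are
efficient too.
\end{proof}

\begin{lem}\label{lem:unif}
Given $\lambda$, the uniform superposition of the patterns with top
row $\lambda$ can be prepared efficiently in $m$ and $L$.
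\end{lem}

\begin{proof}
List the entries row by row from the top. By (A), it suffices to
count the completions of a partly filled pattern. Suppose that row
$k$ is the first incomplete row. Given row $k+1$, each free entry of
row $k$ ranges over an interval, independently of the others. A
choice $p^k=\nu$ has $d_\nu$ completions. By Weyl's dimension
formula, $d_\nu$ is an explicit constant times
$\det\big((\nu_i+\rho_i)^{k-2j}\big)_{1\le i,j\le\lfloor
k/2\rfloor}$,
where $\rho$ is taken for $\so(k)$. The $i$th row of this matrix
depends only on $\nu_i$. So the sum over a product of intervals is
the determinant of the summed rows, which is computable in
polynomial time.
\end{proof}

\subsection{The circuit for the Howe transform}
Take $L=2n+t$. Then $\F_n^{\otimes t}$ is bounded by $L$, and all
its irreducible $K$-summands occur in $\cG_{2n}\otimes\cG_t$. The
\emph{Howe transform} is the unique $K$-equivariant isometry
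$$
\T:\F_n^{\otimes t}\longrightarrow\cG_{2n}\otimes\cG_t,\qquad
\T\xi_{\lambda,\mu}=|p_\lambda\rangle|p_\mu\rangle .
$$
Let $Q_\lambda$ be the set of patterns for $\so(t)$ whose top row is
a highest weight of $W_\lambda$. Then $\T$ maps
$V_\lambda\otimes W_\lambda$ onto the span of the vectors
$|p\rangle|q\rangle$ in which $p$ has top row $\lambda$ and
$q\in Q_\lambda$. On this span $\Spin(2n)$ acts only on $p$, and by
Schur's lemma $O(t)$ acts only on $q$.

\begin{thm}\label{th:howe}
The Howe transform $\T$ is implemented with error $\eps$ by a
quantum circuit of size $\poly(n,t,\log\eps^{-1})$.
\end{thm}

\begin{proof}
We apply Theorem~\ref{th:transfer} to $\cH=\F_n^{\otimes t}$ and
$\cH'=\cG_{2n}\otimes\cG_t$. Let $v$ lie in the summand of highest
weight $(\lambda,\mu)$. The circuit performs the three steps
$$
v\longmapsto v\otimes|p_\lambda\rangle|p_\mu\rangle
\longmapsto\xi_{\lambda,\mu}\otimes\T v
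\longmapsto\vac\otimes\T v .
$$
The first step is part (i), followed by a reversible rewriting of
the label $(\lambda,\mu)$ as a pair of patterns. The second step is
part (ii). For the third step, apply $B^{-1}$, which by
\eqref{eq:xi} leaves $|x(\lambda,\mu)\rangle$ in the first register.
The top rows of the patterns in $\T v$ are $\lambda$ and $\mu$, so
this string can be erased reversibly.

The number of positive roots is $O(n^2+t^2)$, and so there are
polynomially many queries. By Lemma~\ref{lem:query}, we can
implement each of them with error $\eps/\poly(n,t,\log\eps^{-1})$.
\end{proof}

\section{The coherent state measurement}\label{sec:coh}

In this section $K=\Spin(m)$ with $m\ge5$, and $D=m(m-1)/2$. An
element of $SO(m)$ acts through either of its lifts, and the sign
will never matter. The \emph{coherent state measurement} of a state
$\sigma$ on $V_\lambda$ returns $k\in SO(m)$ with density
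\begin{equation}\label{eq:povm}
d_\lambda\,\langle kv_\lambda,\sigma kv_\lambda\rangle .
\end{equation}
Circuits for covariant measurements of this kind, with an
application to pure Gaussian states, appear in \cite{PGM}. We give
an independent construction so that our proof is self-contained. It
is a discrete form of the continuous isotropic measurement of
Jackson \cite{Ja}, with an explicit rate of convergence.

We recall a consequence of the Iwasawa decomposition: the closed
cone $\C\cdot Kv_\lambda$ is stable under the complexified group
$K_\C$.

\subsection{A contraction estimate}
We identify a weight $\mu$ with $\sum_k\mu_kH_k$. For a small
absolute constant $c_0>0$, put
$$
\ell=1+2\|\lambda\|,\qquad \tau=\frac{c_0}{D\ell^3},\qquad
A=\exp(\tau\rho/\|\rho\|)\in K_\C,\qquad
Z=d_\lambda^{-1}\tr_{V_\lambda}A^2 .
$$
We have $Z\ge1$ by the inequality of means. Weyl's character formula
gives
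$$
d_\lambda Z=\prod_{\alpha>0}
\frac{\sinh\big(\tau(\lambda+\rho,\alpha)/\|\rho\|\big)}
{\sinh\big(\tau(\rho,\alpha)/\|\rho\|\big)},
$$
so $Z$ is computable in polynomial time. By Schur's lemma,
\begin{equation}\label{eq:iso}
\int k^{-1}A^2k\,dk=Z\quad\text{on }V_\lambda .
\end{equation}
Let $k_1,\dots,k_S$ be independent and Haar distributed, and put
$g=Ak_S\cdots Ak_1$. Let $X$ be the dominant element conjugate to
$\frac12\log g^*g$. The singular values of $g$ on any module are the
numbers $e^{(\mu,X)}$, where $\mu$ runs over its weights.

\begin{lem}\label{lem:contract}
If $c_0$ is small enough, then
$$
\frac{\E\,e^{2(\lambda,X)}}{d_\lambda Z^S}
\ge1-m(1+2\ell)^De^{-S\tau^2/D}.
$$
\end{lem}

\begin{proof}
Let $\alpha$ be a simple root with $\lambda(h_\alpha)\ge1$. Then
$\nu=2\lambda-\alpha$ is dominant and $\|\nu\|\le\ell$. Put
$y_\nu=\int\|Akv_\nu\|\,dk$. We first compare $y_\nu$ with $Z$.

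Let $\Omega(\mu)=(\mu,\mu+2\rho)$, and let
$Y=\Ad(k^{-1})\rho/\|\rho\|$ for a Haar distributed $k$. The adjoint
representation is irreducible. Hence the coordinates of $Y$ in the
orthonormal basis $-\ii I_{rs}$ $(r<s)$ are centered and
uncorrelated, with variance $1/D$. Writing $\langle\cdot\rangle$ for
the expectation value in $v_\nu$, we obtain
$$
\E\langle Y\rangle=0,\qquad \E\langle Y\rangle^2=\|\nu\|^2/D,\qquad
\E\langle Y^2\rangle=\Omega(\nu)/D .
$$
The same holds with $\lambda$ in place of $\nu$, and $\|Y\|\le\ell$
on both modules. Expanding $y_\nu=\E\langle e^{2\tau Y}\rangle^{1/2}$
and \eqref{eq:iso} to second order gives
$$
y_\nu=1+\frac{2\tau^2}D\,\Omega(\nu/2)+O(\tau^3\ell^3),\qquad
Z=1+\frac{2\tau^2}D\,\Omega(\lambda)+O(\tau^3\ell^3).
$$
Now
$\Omega(\lambda)-\Omega(\nu/2)
=(\lambda+\rho,\alpha)-\frac14(\alpha,\alpha)\ge\frac34$,
while $\tau^3\ell^3=c_0\tau^2/D$. Therefore $y_\nu/Z\le1-\tau^2/D$
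for small $c_0$.

Each factor $Ak_i$ preserves the cone $\C\cdot Kv_\nu$. Averaging
over one $k_i$ at a time, we get $\E\|gkv_\nu\|=y_\nu^S$ for every
$k$. Since $d_\nu\int|kv_\nu\rangle\langle kv_\nu|\,dk=1$, it
follows that
\begin{equation}\label{eq:norm}
\E\,e^{(\nu,X)}=\E\|g\|_{V_\nu}\le d_\nu y_\nu^S
\le(1+2\ell)^DZ^Se^{-S\tau^2/D}.
\end{equation}
The bound on $d_\nu$ comes from Weyl's dimension formula.

Every weight $\mu\ne\lambda$ of $V_\lambda$ lies below
$\lambda-\alpha$ in the dominance order for one of the simple roots
considered above. Then $2(\mu,X)\le(2\lambda-\alpha,X)$. Using
\eqref{eq:iso}, we obtain
$$
d_\lambda Z^S=\E\tr_{V_\lambda}g^*g
\le\E\,e^{2(\lambda,X)}
+d_\lambda\sum_\alpha\E\,e^{(2\lambda-\alpha,X)} .
$$
The lemma now follows from \eqref{eq:norm}.
\end{proof}

\subsection{The circuit for the measurement}

\begin{thm}\label{th:coh}
Let $\cH$ be one of the $\Spin(m)$-modules in
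Lemma~\ref{lem:query}. Suppose we are given $\lambda$ and a state on
the summand $V_\lambda\otimes M_\lambda$, with reduced state
$\sigma$ on $V_\lambda$. There is a circuit, efficient in the
parameters of Lemma~\ref{lem:query}, which outputs an element of
$SO(m)$ as a product of plane rotations. The output can be coupled
with a sample from \eqref{eq:povm} so that, with probability at
least $1-\eps$, the two are within $\eps$ in operator norm.
\end{thm}

\begin{proof}
All operations will act trivially on $M_\lambda$, so we omit it. Put
$\eta=\eps^2/8$. Choose $S$ so that the right side in
Lemma~\ref{lem:contract} is at least $1-\eta$. It suffices to take
$S$ polynomial in $m$, $\ell$ and $\log\eps^{-1}$.

We first describe an ideal procedure. By \eqref{eq:iso}, the formula
$(Uv)(k)=Z^{-1/2}Akv$ defines an isometry
$U:V_\lambda\to L^2(SO(m);V_\lambda)$. Apply $k_0^{-1}$ for a Haar
distributed $k_0$. Then apply $U$ and measure $k$, and do this $S$
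times. The Kraus operator for the outcomes $k_1,\dots,k_S$ is
$Z^{-S/2}g$. From these outcomes compute any $\hat k\in SO(m)$ such
that
\begin{equation}\label{eq:khat}
\|g\hat kv_\lambda\|^2\ge(1-\eta)\,e^{2(\lambda,X)},
\end{equation}
and output $k=k_0\hat k$. Substituting $k_0=k\hat k^{-1}$, we see
that the output has density
$$
d_\lambda\tr(\sigma\,k\,\Xi\,k^{-1}),\qquad
\Xi=\frac1{d_\lambda Z^S}\,\E\big(\hat k^{-1}g^*g\hat k\big),
$$
where the expectation is taken over Haar distributed
$k_1,\dots,k_S$. The operator $\Xi$ is a density matrix, and
$\langle v_\lambda,\Xi v_\lambda\rangle\ge1-2\eta$ by
\eqref{eq:khat} and the choice of $S$. Let
$\Delta=\Xi-|v_\lambda\rangle\langle v_\lambda|$. The total
variation distance to \eqref{eq:povm} is at most
$$
\frac{d_\lambda}2\int\tr(\sigma\,k|\Delta|k^{-1})\,dk
=\frac12\tr|\Delta|\le\sqrt{2\eta}=\frac\eps2 .
$$

It remains to carry this out with finite precision. In Hurwitz's
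parametrization (cf.\ \cite{DF}), a Haar distributed element of
$SO(m)$ is a product of $D$ plane rotations with independent angles.
Each angle is uniform, or has density proportional to $\sin^r\theta$
on $[0,\pi]$ with $r\le m-2$. Inverting the distribution functions,
we write $k=k(\omega)$ with $\omega$ uniform in $[0,1]^D$. We regard
$U$ as a map into $L^2([0,1]^D;V_\lambda)$, and a register of $Db$
qubits as the space of step functions on the dyadic cubes of side
$2^{-b}$. An interval of angles of length $x$ has probability at
least $(x/2\pi)^m$. So truncating $\omega$ to $b$ bits in each
coordinate moves each angle by at most $2\pi2^{-b/m}$.

Prepare the uniform superposition of the truncated $\omega$, and
apply $k(\omega)$ by Lemma~\ref{lem:query}. Compute the weight $\mu$
by phase estimation. Rotate a flag qubit so that it has amplitude
$\frac12Z^{-1/2}e^{\tau(\mu,\rho)/\|\rho\|}\le1$ on $|1\rangle$, and
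uncompute $\mu$. The block $G$ of this circuit which ends with the
flag $|1\rangle$ is within $\poly(m,\ell)2^{-b/m}$ of $U/2$. One
round of oblivious amplitude amplification \cite{B+} replaces $G$ by
$3G-4GG^*G$, and this equals $U$ up to an error of the same order.

Finally, the $m\times m$ matrices of $g$ and $g^{-1}$ have norm at
most $e^{\tau S}$. Hence, for $b$ polynomially large, the truncated
outcomes determine $\frac12\log g^*g$ to exponential precision. This
matrix is $\ii$ times a real skew-symmetric matrix. By reducing it
numerically to normal form, we find in polynomial time an element
$\hat k$ and a dominant $X'$ such that
$\Ad(\hat k)X'-\frac12\log g^*g$ has norm at most $\eta/4$ on
$V_\lambda$. Comparing the largest eigenvalues gives
$(\lambda,X')\ge(\lambda,X)-\eta/4$. Jensen's inequality then gives
$$
\|g\hat kv_\lambda\|^2\ge e^{2(\lambda,X')-\eta/2}
\ge e^{-\eta}e^{2(\lambda,X)},
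$$
which implies \eqref{eq:khat}. We use this same $\hat k$ in the
ideal procedure. For $b$ polynomially large, the errors in $k_0$ and
in the $S$ uses of $U$ add up to less than $\eps/2$.
\end{proof}

\begin{rem}
Theorems~\ref{th:howe} and~\ref{th:coh} supply the two circuits
asked for in \cite{R3}. In particular, for $n\ge3$ one can
efficiently measure $\lambda$ on $\F_n^{\otimes t}$ and then perform
the coherent state measurement on $V_\lambda$.
\end{rem}

\section{The purification channel and tomography}\label{sec:tomo}

\subsection{The random purification channel}
A state on $\F_n$ is \emph{Gaussian} if it is a limit of states
$e^Y/\tr e^Y$ with $Y\in\ii\,\so(2n)$. It is determined by its
covariance matrix, whose entries are
$\ii\tr(\sigma\gamma_r\gamma_s)$ for $r\ne s$. Tracing out the last
modes of a Gaussian state gives a Gaussian state, whose covariance
matrix is the corresponding submatrix (cf.\ \cite{Br}).

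For a Gaussian state $\sigma$ and $h\in\Spin(2n)$, put
$$
\psi_{\sigma,h}=\sum_{x\in\{0,1\}^n}
\sqrt\sigma\,h\,|x_1\dots x_n\rangle\otimes|x_n\dots x_1\rangle
\in\F_{2n}.
$$
This is a unit vector with reduced state $\sigma$ on the first $n$
modes. Because the second string is reversed, we have
$$
\psi_{\sigma,h}=(\sqrt\sigma\,h\otimes1)
\exp\Big(\sum_{i=1}^na_i^*a^*_{2n+1-i}\Big)\vac .
$$
The vacuum is a highest weight vector, so the cone
$\C\cdot\Spin(4n)\vac$ is closed and stable under $\Spin(4n,\C)$.
Hence $\psi_{\sigma,h}$ lies in the orbit $\Spin(4n)\vac$, up to a
phase.

The channel in the next theorem, and its description in terms of the
decomposition, are due to \cite{WW,C+}. The new assertion is its
efficiency.

\begin{thm}\label{th:purify}
Let $n\ge2$ and $t\ge3$. There is a circuit of size
$\poly(n,t,\log\eps^{-1})$ which, for every Gaussian state $\sigma$
on $\F_n$, maps $\sigma^{\otimes t}$ to within trace distance $\eps$
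of
\begin{equation}\label{eq:purify}
\int_{\Spin(2n)}
|\psi_{\sigma,h}\rangle\langle\psi_{\sigma,h}|^{\otimes t}\,dh .
\end{equation}
\end{thm}

\begin{proof}
Write $\vc(G)=\sum_xG|x\rangle\otimes|x\rangle$. After a fixed
permutation of the qubits, $\psi_{\sigma,h}^{\otimes t}$ becomes
$\vc\big((\sqrt\sigma h)^{\otimes t}\big)$. The operator
$\sigma^{\otimes t}$ is a limit of multiples of elements of
$\Spin(2n,\C)$. Therefore
$$
\T\sigma^{\otimes t}\T^*
=\bigoplus_\lambda\sigma_\lambda\otimes1_{Q_\lambda}
$$
for some operators $\sigma_\lambda\ge0$ on $V_\lambda$. Let
$\overline\T$ be the entrywise conjugate of $\T$. Since
$(\T\otimes\overline\T)\vc(G)=\vc(\T G\T^*)$, the vector above is
mapped by $\T\otimes\overline\T$ to
$$
\sum_\lambda\sqrt{|Q_\lambda|}\,
\vc(\sqrt{\sigma_\lambda}\,h)\otimes\chi_\lambda,\qquad
\chi_\lambda=|Q_\lambda|^{-1/2}\sum_{q\in Q_\lambda}
|q\rangle|q\rangle .
$$
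By the Schur orthogonality relations, \eqref{eq:purify} is mapped to
\begin{equation}\label{eq:blocks}
\bigoplus_\lambda|Q_\lambda|\,\sigma_\lambda\otimes
\frac{1_{V_\lambda}}{d_\lambda}\otimes
|\chi_\lambda\rangle\langle\chi_\lambda| .
\end{equation}

The circuit applies $\T$ to $\sigma^{\otimes t}$, measures the top
row $\lambda$ of the first pattern, and discards the second pattern.
This leaves the unnormalized state $|Q_\lambda|\,\sigma_\lambda$. By
Lemma~\ref{lem:unif}, we can then prepare a uniformly random pattern
with top row $\lambda$. We can also prepare the uniform
superposition over $Q_\lambda$, and copy it to get $\chi_\lambda$.
If $Q_\lambda$ has two top rows, they carry equally many patterns
and receive equal amplitudes. We now have the state
\eqref{eq:blocks}.

A circuit for $\overline\T$ is obtained by conjugating the gates of
the circuit in Theorem~\ref{th:howe}. We run the circuits for $\T$
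and $\overline\T$ backwards and undo the permutation of the qubits.
\end{proof}

\subsection{The tomography of mixed Gaussian states}
Recall that the purified distance
$(1-\|\sqrt\sigma\sqrt{\sigma'}\|_1^2)^{1/2}$ is a metric. It is at
least the trace distance, and it does not increase under partial
traces.

\begin{thm}\label{th:tomo}
There is a quantum algorithm with running time
$\poly(n,\eps^{-1},\log\delta^{-1})$ which uses
$$
t=O\Big(\frac{n^2+\log\delta^{-1}}{\eps^2}\Big)
$$
copies of an arbitrary Gaussian state $\sigma$ on $\F_n$ and outputs
a classical description of a Gaussian state $\hat\sigma$. With
probability at least $1-\delta$, the purified distance between
$\sigma$ and $\hat\sigma$ is at most $\eps$.
\end{thm}

\begin{proof}
We implement the protocol of \cite{C+} and recall its analysis.
Adding an empty mode if necessary, we assume that $n\ge2$. Put
$$
\kappa=n(2n-1),\qquad
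s=\big\lceil4(\kappa+\log(2/\delta))/\eps^2\big\rceil,\qquad t=2s .
$$
Apply the channel of Theorem~\ref{th:purify}. Its ideal output is a
mixture of states $\psi^{\otimes t}$, where $\psi\in\Spin(4n)\vac$
purifies $\sigma$. These lie in the irreducible $\Spin(4n)$-submodule
of $\F_{2n}^{\otimes t}$ generated by the vacuum. Its highest weight
is $(\frac t2,\dots,\frac t2)$, and its dimension is
$$
d(t)=\prod_{1\le i<j\le2n}\frac{t+4n-i-j}{4n-i-j}.
$$
Perform the coherent state measurement on this module, with outcome
$k\in SO(4n)$. Let $\hat\sigma$ be the reduced state of $k\vac$ on
the first $n$ modes. Its covariance matrix is obtained from $k$ by
matrix multiplication.

Fix $\psi$ and put $F(k)=|\langle\psi|k\vac|^2$. The outcome has
density $d(2s)F^{2s}$, and $\int F^s\,dk=1/d(s)$ by Schur
orthogonality. Hence
$$
\E\,F^{-s}=\frac{d(2s)}{d(s)}\le2^\kappa .
$$
By Markov's inequality, the probability that $F<1-\eps^2/4$ is at
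most $2^\kappa e^{-s\eps^2/4}\le\delta/2$. Outside this event,
$\psi$ and $k\vac$ are within purified distance $\eps/2$, and so are
$\sigma$ and $\hat\sigma$.

Now use the circuits of Theorems~\ref{th:purify} and~\ref{th:coh}
with error $\eta$. This adds $O(\eta)$ to the failure probability.
Moving $k$ by $\eta$ in operator norm moves the state $k\vac$ by
$O(n\eta)$ in purified distance. So it suffices to take $\eta$ to be
a small constant times $\min(\delta,\eps/n)$.
\end{proof}

\begin{rem}
By the lower bound of \cite{C+}, the number of copies in
Theorem~\ref{th:tomo} is optimal up to a constant factor, even among
algorithms with unlimited running time.
\end{rem}

\end{document}
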